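\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\La{\Lambda}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\Bk{\mathbf k}
\newcommand\Bm{\mathbf m}
\newcommand\Bc{\mathbf c}
\newcommand\Bv{\mathbf v}
\newcommand\Bla{\boldsymbol\lambda}
\newcommand\Bmu{\boldsymbol\mu}
\newcommand\Bka{\boldsymbol\kappa}
\newcommand\CB{\mathcal B}
\newcommand\CF{\mathcal F}
\newcommand\CG{\mathcal G}
\newcommand\CH{\mathcal H}
\newcommand\CN{\mathcal N}
\newcommand\CO{\mathcal O}
\newcommand\CP{\mathcal P}
\newcommand\CS{\mathcal S}
\newcommand\CX{\mathcal X}
\newcommand\Fp{\mathfrak p}
\newcommand\Fb{\mathfrak b}
\newcommand\Fn{\mathfrak n}
\newcommand\Ft{\mathfrak t}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\reg{_{\mathrm{reg}}}
\DeclareMathOperator\IC{IC}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
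\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Integral Springer correspondence of higher level]
{Exotic symmetric spaces of higher level\\
-- integral Springer correspondence and odd cohomology --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a symplectic space of dimension $2n$, and $\CN$ the variety of tuples
formed by a nilpotent element of $\wedge^2V$ and $r-1$ vectors of $V$.
We construct a perverse sheaf on $\CN$, with integral coefficients, and compute its
equivariant Ext algebra. When $r$ is invertible and the $r$-th roots of unity are present,
its endomorphism algebra is the group algebra of the complex reflection group $G(r,1,n)$.
We determine the resulting ordinary and modular Springer correspondences.
This corrects and extends a theorem of Shoji.
We then show that for every $r\ge4$ the intersection cohomology complexes in the
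correspondence can have stalks in odd degree, so that the description by Kostka
polynomials known for $r\le2$ does not extend to all levels.
The same results are proved for the enhanced space of level $r$.
\end{abstract}

\maketitle

\begin{center}{\sc Introduction}\end{center}

Let $V$ be a symplectic space of dimension $2n$ over an algebraically closed field $\Bk$,
and put $H=Sp(V)$. Let $\Fp\simeq\wedge^2V$ be the space of $x\in\End V$ such that
$\langle xv,v\rangle=0$ for all $v$. For $r\ge2$, let $\CN$ be the set of
$(x,\Bv)\in\Fp\times V^{r-1}$ with $x$ nilpotent. If $\operatorname{char}\Bk\ne2$, then
$x\mapsto1+x$ identifies $\CN$ with the variety $G^{\iota\theta}_{\rm uni}\times V^{r-1}$
of Shoji [S1]. For $r=2$ it is Kato's exotic nilpotent cone, whose orbits correspond to the
irreducible representations of the Weyl group of type $C_n$ ([K1], [K2], [SS1]).

To each composition $\Bm=(m_1,\dots,m_r)$ of $n$ belongs a Springer-type map onto a
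subvariety of $\CN$. Let $\CS_\Bm$ be the shifted direct image of the constant sheaf.
Shoji attached a variety $X_{\Bla}$ to each $r$-partition $\Bla$ of $n$. Put
$A_{\Bla}=\IC(\ol X_{\Bla})[\dim X_{\Bla}]$. For $\Ql$-coefficients and $m_r=0$, he proved that
\begin{equation*}\tag{1}
\CS_\Bm\simeq\bigoplus_{\Bla\in\wt\CP(\Bm)}\rho_{\Bla}\otimes A_{\Bla},
\end{equation*}
where $\rho_{\Bla}$ runs over the irreducible representations of a parabolic subgroup of the
Weyl group of $H$ ([S1, Theorem 8.7 (ii)]). The main theorem of [S1], Theorem 8.7 (iii),
asserts that the restriction of $\CS_{(n,0,\dots,0)}$ to the support of $\CS_\Bm$ decomposes in
the same way, with $\rho_{\Bla}$ replaced by the irreducible representation $V(\Bla)$ of
$W_{n,r}=S_n\ltimes(\mathbf Z/r\mathbf Z)^n$. This cannot hold as stated when $n\ge2$ and $r\ge3$,
because the generic ranks of the two sides differ (Remark 1.3).

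In this paper we work with a single perverse sheaf $\CS$, a sum of copies of the $\CS_\Bm$, and
with coefficients in a ring $\La$, which may be an $l$-adic field, its ring of integers, or its
residue field. In every characteristic of $\Bk$ we prove (Theorem 2.3) that
\begin{equation*}\tag{2}
\Ext_H^\bullet(\CS,\CS)\simeq R^{\otimes n}\rtimes S_n,\qquad \End\CS\simeq\La^r\wr S_n,
\end{equation*}
where $R$ is the Ext algebra for $n=1$. If $\La$ contains $1/r$ and a primitive $r$-th root of
unity, then $\End\CS$ is $\La[W_{n,r}]$. If $\La$ is a field and $\operatorname{char}\Bk\ne2$,
we determine the correspondence (Theorem 3.3):
\begin{equation*}\tag{3}
\operatorname{soc}\CS\simeq\bigoplus_{\Bla}D(\Bla)\otimes A_{\Bla}.
\end{equation*}
Here $D(\Bla)$ runs over all the simple $\End\CS$-modules. For $\La=\Ql$ this reads
$\CS\simeq\bigoplus V(\Bla)\otimes A_{\Bla}$. We also decompose $\CS_\Bm$ without the assumption
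$m_r=0$ (Corollary 3.8). Over $\Ql$, an abstract action of $W_{n,r}$ could be induced from (1).
Our action is instead defined by the geometry of the regular semisimple locus, and this is what
gives the integral, modular and derived statements. We do not use (1), but reprove it.

For $r\le2$ one knows much more: the complexes $\IC(\ol X_{\Bla})$ have no odd cohomology, and
their stalks are given by Kostka polynomials ([Lu], [AH], [K3], [SS2]). One would like such a
formula for every $r$, at least at general points of each $X_{\Bmu}$. Shoji [S2] proposed a relation
with the Kostka functions of $W_{n,r}$, and proved special cases, for the enhanced space, where
$H=GL(V)$ and $\Fp=\End V$. We show that this parity vanishing fails for every $r\ge4$, in both
settings (Theorem 4.1). In the enhanced case it fails at the general point of some $X_{\Bmu}$,
where the number of points of a Springer fibre over $\mathbf F_q$ is not a polynomial in $q$.
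We have not been able to decide the case $r=3$.

The statements (2) and (3) are proved for the enhanced space at the same time. There (1) is due
to Li [Li] and Shoji [S1]. The proof of (2) adapts the standard filtration of the Steinberg variety
([CG]). In characteristic zero, the Ext algebra for $r=2$ was studied by Kato [K3], and related
algebras by Sauter [Sa]. For (3) we use stratified smallness as in [MV], hyperbolic localization as
in [AHR], and a triangularity argument from Juteau's modular Springer theory [Ju].
A Springer theory for wreath products in a different geometry is given in [HL].
The example in Section 4 was suggested by the intersections of positroid varieties with
sub-Grassmannians that arise from scattering amplitudes (see [La]).

\bigskip
\begin{center}{\bf Contents}\end{center}

1. The Steinberg variety of $\Fp\times V^{r-1}$

2. Integral Springer correspondence

3. Determination of the correspondence

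4. Odd cohomology of Springer fibres

\section{The Steinberg variety of $\Fp\times V^{r-1}$}

\para{1.1.}
Let $l$ be a prime invertible in $\Bk$. Let $\mathbb K$ be a finite extension of $\mathbf Q_l$, with
ring of integers $\mathbb O$ and residue field $\mathbb F$. The ring $\La$ is one of
$\Ql,\mathbb K,\mathbb O,\mathbb F$. We omit Tate twists, and $\Ext_H^\bullet$ is taken in the
$H$-equivariant derived category. Two cases are treated together.

\medskip
(I) {\bf The exotic case.} $V$, $H$, $\Fp$ are as in the Introduction, and $e_j,f_j$ is a symplectic
basis. Put $V^{(j)}=\langle e_j,f_j\rangle$, $H_1=SL_2$ and $s=r-2$, where $r\ge2$.

(II) {\bf The enhanced case.} $V$ has basis $e_1,\dots,e_n$, $H=GL(V)$ and $\Fp=\End V$.
Put $V^{(j)}=\Bk e_j$, $H_1=GL_1$ and $s=r-1$, where $r\ge1$.

\medskip
Let $M_j=\langle e_1,\dots,e_j\rangle$. Let $B\subset H$ be the stabilizer of this flag, $T$ the
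diagonal torus, and $W$ the Weyl group. The zero weight space $\Ft\simeq\Bk^n$ of $\Fp$ consists
of the operators that are scalar on each $V^{(j)}$. The other weights of $\Fp$ have multiplicity one.
They are the roots of $H$, except the roots $\pm2\varepsilon_j$ in case (I). Let $\Fn$ be the sum of
the positive weight spaces. Then $\Fb=\Ft\oplus\Fn$ is the set of $x\in\Fp$ preserving the flag.
Put $\CX=\Fp\times V^{r-1}$, and let $\CN\subset\CX$ be the locus where $x$ is nilpotent.

\para{1.2.}
For $\Bm\in\mathbf Z_{\ge0}^r$ with sum $n$, put $p_i=m_1+\dots+m_i$ and
$M_\Bm=\prod_{i=1}^{r-1}M_{p_i}$. We call $\Bm$ \emph{admissible} if $p_{s+1}=n$. This means $m_r=0$
in case (I), and is no condition in case (II). Put
\[
\wt\CX_\Bm=H\times^B(\Fb\times M_\Bm).
\]
Its points are the triples $(x,\Bv,F)$, where $F=(F_1\subset\dots\subset F_n)$ is an $x$-stable flag,
isotropic in case (I), and $v_i\in F_{p_i}$. Let $\pi^{(\Bm)}:\wt\CX_\Bm\to\CX$ be the projection, a
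proper map, and let $\CB_z^{(\Bm)}$ be its fibre over $z$.
The projection $\Fb\to\Ft$ induces a smooth map $\wt\CX_\Bm\to\Ft$, with fibres $\wt\CX_{\Bm,t}$.
The preimage of $\CN$ is $\wt\CN_\Bm=\wt\CX_{\Bm,0}$. Put
\[
d_\Bm=\dim\wt\CN_\Bm=\dim H/B+\dim\Fn+\sum_{i<r}p_i,\qquad
K_\Bm=\pi^{(\Bm)}_!\La,\qquad \CS_\Bm=K_\Bm|_\CN[d_\Bm].
\]

\medskip\noindent{\bf Remark 1.3.}
In case (I), let $\Bm$ be admissible and take a general $z\in\Fn\times M_\Bm$. Then $x|_{M_n}$ is
regular nilpotent and $v_{r-1}$ is a cyclic vector of $M_n$. Every flag in $\CB_z^{(n,0,\dots,0)}$ has
$v_{r-1}\in F_n$, hence $F_n=M_n$, and so this fibre is one point. Thus the left side of
[S1, Theorem 8.7 (iii)] has generic rank $1$. The right side has generic rank
$\dim V((m_1),\dots,(m_r))=n!/\prod m_i!$. These differ as soon as two of the $m_i$ are nonzero.

\para{1.4.}
Fix $\Bm,\Bm'$, and write $p_i'$ for the partial sums of $\Bm'$. The Steinberg variety
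$Z=\wt\CX_\Bm\times_\CX\wt\CX_{\Bm'}$ is partitioned by the relative position $w\in W$ of the two flags into
\[
Z_w\simeq H\times^{B\cap wBw^{-1}}\bigl((\Ft\oplus(\Fn\cap w\Fn))\times(M_\Bm\cap wM_{\Bm'})\bigr).
\]
Each $Z_w$ is smooth over $\Ft$ through the first projection. Let $Z_{w,t}$ be the fibre over $t$, and put
$\delta(w)=d_\Bm+d_{\Bm'}-2\dim Z_{w,0}$.

\begin{stmt}{Lemma 1.5}
If $\Bm$ and $\Bm'$ are admissible, then
\[
\delta(w)=\sum_{i=1}^s\bigl(p_i+p_i'-2\dim(M_{p_i}\cap wM_{p'_i})\bigr).
\]
So $\delta(w)\ge0$, with equality only if $M_{p_i}=wM_{p_i'}$ for all $i\le s$.
In particular $\CS_\Bm$ is perverse.
\end{stmt}

\begin{proof}
Put $\nu=n-\dim(M_n\cap wM_n)$. It is $0$ in case (II). In case (I) it is the number of roots
$2\varepsilon_j$ made negative by $w^{-1}$. We have
\[
\dim H/(B\cap wBw^{-1})=\dim H/B+\ell(w),\qquad \dim(\Fn\cap w\Fn)=\dim\Fn-\ell(w)+\nu.
\]
Hence $\delta(w)=\sum_{i<r}(p_i+p_i'-2\dim(M_{p_i}\cap wM_{p_i'}))-2\nu$. In case (I) the term
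$i=r-1$ equals $2\nu$, and the formula follows. For $\Bm=\Bm'$ it shows that
$\dim\wt\CN_\Bm\times_\CN\wt\CN_\Bm\le d_\Bm$. So $\wt\CN_\Bm$ is semismall over its image.
\end{proof}

\begin{stmt}{Lemma 1.6}
Let $\Bm,\Bm'$ be arbitrary, and put $\CF=(\pi^{(\Bm)})^*K_{\Bm'}$. For every $t\in\Ft$ the restriction map
\[
\Ext^\bullet_H(K_{\Bm'},K_\Bm)=\Ext_H^\bullet(\CF,\La)\longrightarrow
\Ext_H^\bullet(\CF|_{\wt\CX_{\Bm,t}},\La)
\]
is bijective. Both sides are free over $\La$ and vanish in odd degrees. As a graded $\La$-module,
$\Ext^\bullet_H(\CS_{\Bm'},\CS_\Bm)\simeq\bigoplus_{w}H_T^{\bullet-\delta(w)}(\mathrm{pt})$.
\end{stmt}

\begin{proof}
By base change, $\CF$ is an iterated extension of the complexes $(q_w)_!\La$, where
$q_w:Z_w\to\wt\CX_\Bm$ is the projection. We have
$\Ext^\bullet_H((q_w)_!\La,\La)=H^\bullet_H(Z_w,q_w^!\La)$. Both $Z_w$ and $\wt\CX_\Bm$ are smooth over
$\Ft$. Hence $q_w^!\La=\La[2e]$ with $e=\dim Z_{w,0}-d_\Bm$, compatibly with base change to $t$.
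So on this piece the map in question is the restriction
\[
H_H^{\bullet+2e}(Z_w)\longrightarrow H_H^{\bullet+2e}(Z_{w,t}).
\]
By 1.4 both groups are $H_T^{\bullet+2e}(\mathrm{pt})$, and the map is bijective. The five lemma gives
the first assertion. The pieces are free and even, so the long exact sequences split.
The other assertions follow, the last one by taking $t=0$.
\end{proof}

\section{Integral Springer correspondence}

\para{2.1.}
Suppose first that $n=1$. Then $\Bm$ is determined by the index $c\in[1,r]$ with $m_c=1$.
We write $\wt\CN_c$, $d_c$ for $\wt\CN_\Bm$, $d_\Bm$, and put $J_c=K_\Bm|_\CN$, a complex on $V^{r-1}$.

In case (II), $\wt\CN_c$ is the subspace $v_1=\dots=v_{c-1}=0$, and we put $A_c=J_c[d_c]$.
In case (I), $\wt\CN_c$ is the total space of $\CO(-1)^{\oplus(r-c)}$ on $\mathbf P^1$, and we put
$A_c=J_c[d_c]$ for $c\le r-2$. Here $\wt\CN_{r-1}$ is the blow-up of a plane at $0$, and
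$\wt\CN_r=\mathbf P^1$. So, over any $\La$,
\begin{equation*}\tag{2.1.1}
J_{r-1}[d_{r-1}]\simeq A_{r-1}\oplus A_r,\qquad J_r[d_r]\simeq A_r[1]\oplus A_r[-1],
\end{equation*}
where $A_{r-1}$ is the constant perverse sheaf on that plane and $A_r$ is the skyscraper sheaf at $0$.

Let $\wh R$ be the graded algebra of $H_1$-equivariant self-extensions of
$\bigoplus_{c\le r}J_c[d_c]$. Let $R$ be that of
$\bigoplus_{c\le s+1}J_c[d_c]=A_1\oplus\dots\oplus A_r$. By Lemmas 1.5 and 1.6, $R$ is free over $\La$,
with Hilbert series
\[
\frac1{1-u^2}\sum_{c,c'\le s+1}\bigl(u^{|c-c'|}+u^{2r-2-c-c'}\bigr),
\]
the second term being omitted in case (II). Thus $R$ vanishes in negative degrees, and $R^0$ has rank $r$.
The projections $E_c$ onto the $A_c$ are $r$ orthogonal idempotents. Hence $R^0=\bigoplus\La E_c=\La^r$.

\para{2.2.}
Now let $n$ be arbitrary. For a word $\Bc=(c_1,\dots,c_n)\in[1,r]^n$, define $\Bm(\Bc)$ by
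$m_i=\#\{j\mid c_j=i\}$. Let $\Bc(\Bm)$ be the weakly increasing word with $\Bm(\Bc(\Bm))=\Bm$. Put
\[
\CS=\bigoplus_{\Bc\in[1,s+1]^n}\CS_{\Bm(\Bc)},\qquad \wh\CS=\bigoplus_{\Bc\in[1,r]^n}\CS_{\Bm(\Bc)},
\qquad K=\bigoplus_{\Bc\in[1,r]^n}K_{\Bm(\Bc)}.
\]
By Lemma 1.5, $\CS$ is perverse. Let $1_{\Bc}$ be the projection onto the summand indexed by $\Bc$.
Tensor products of algebras below are taken without signs, and $S_n$ has degree $0$.

\begin{stmt}{Theorem 2.3}
For every $\Bk$ and $\La$ there are isomorphisms of graded algebras
\[
\Ext_H^\bullet(\wh\CS,\wh\CS)\simeq\wh R^{\otimes n}\rtimes S_n,\qquad
\Ext_H^\bullet(\CS,\CS)\simeq R^{\otimes n}\rtimes S_n,
\]
which are compatible with change of $\La$ and send $1_\Bc$ to $1_{c_1}\otimes\dots\otimes1_{c_n}$.
In particular,
\[
\End\CS\simeq\CH:=(\La^r)^{\otimes n}\rtimes S_n .
\]
\end{stmt}

\begin{proof}
Shifting summands changes only the grading of an Ext algebra. So we first work with the unshifted
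complexes $K$ and $J=\bigoplus_{c\le r}J_c$, whose Ext algebras are even. By Lemma 1.6 with $t=0$,
restriction to $\CN$ is an isomorphism on $\Ext_H^\bullet(K,K)$.

Let $\Ft\reg\subset\Ft$ be the set of elements with distinct coordinates. Let $\CX\reg$ be the open set
where $x$ has $n$ distinct eigenvalues. For such $x$ in case (I), the generalized eigenspaces are
mutually orthogonal symplectic planes. On each of them $x$ is a scalar, since the alternating forms on a
plane are proportional. Hence in both cases
\[
\CX\reg\simeq H\times^{H_1^n\rtimes S_n}(\Ft\reg\times V^{r-1}),
\]
and $\psi:H\times^{H_1^n}(\Ft\reg\times V^{r-1})\to\CX\reg$ is a Galois covering with group $S_n$.
An $x$-stable flag amounts to an ordering of the eigenspaces and a line in each of them.
For $\Bc=\Bc(\Bm)$, the inequality $j\le p_i$ is equivalent to $c_j\le i$. Therefore
\begin{equation*}\tag{2.3.1}
(\pi^{(\Bm)})^{-1}(\CX\reg)\simeq
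H\times^{H_1^n}(\Ft\reg\times\wt\CN_{c_1}\times\dots\times\wt\CN_{c_n}).
\end{equation*}
The same holds for any $\Bc$ with $\Bm(\Bc)=\Bm$, after applying the shortest permutation that sorts $\Bc$.
Summing over all $\Bc$, we obtain
\[
K|_{\CX\reg}\simeq\psi_*\CF,\qquad \CF=\La_{\Ft\reg}\boxtimes J^{\boxtimes n}.
\]
Permutation of the factors makes $\CF$ equivariant for $S_n$. By adjunction and the K\"unneth formula,
\[
\Ext^\bullet_H(\psi_*\CF,\psi_*\CF)=\Ext_H^\bullet(\psi^*\psi_*\CF,\CF)
=\bigl(H^\bullet(\Ft\reg)\otimes\wh R^{\otimes n}\bigr)\rtimes S_n .
\]
The augmentation $H^\bullet(\Ft\reg)\to\La$ is an $S_n$-invariant ring homomorphism. So we obtain a ring
homomorphism
\begin{equation*}\tag{2.3.2}
\Ext^\bullet_H(K,K)\longrightarrow\Ext^\bullet_H(\psi_*\CF,\psi_*\CF)\longrightarrow
\wh R^{\otimes n}\rtimes S_n .
\end{equation*}
The augmentation is also the restriction to any point of $\Ft\reg$. Hence, by (2.3.1), the composite
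(2.3.2) is the direct sum, over all pairs of words, of the maps of Lemma 1.6 for regular $t$.
It is therefore bijective.

The difference $d_{\Bm(\Bc)}-\sum_jd_{c_j}$ does not depend on $\Bc$, so the gradings agree after the shifts.
Cutting by the sum of the $1_\Bc$ with $\Bc\in[1,s+1]^n$ gives the formula for $\CS$.
Its degree $0$ part is $\CH$ by 2.1.
\end{proof}

\para{2.4.}
Suppose that $\La$ contains $1/r$ and a primitive $r$-th root of unity $\zeta$. Sending a generator of
$\mathbf Z/r\mathbf Z$ to $\sum\zeta^{c-1}E_c$ gives $\La[W_{n,r}]\simeq\CH$.

Let $\La$ be a field, and let $\CP_{n,r}$ be the set of $r$-partitions
$\Bla=(\lambda^{(1)},\dots,\lambda^{(r)})$ of $n$. For a partition $\nu$, let $S_\nu$ be the Specht module,
with $S_{(m)}$ trivial. If $\La=\mathbb F$, call $\nu$ \emph{restricted} if $\nu_j-\nu_{j+1}<l$ for all $j$.
In characteristic zero every $\nu$ is called restricted. The simple modules $D_\nu$ of a symmetric group are
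indexed by the restricted $\nu$, in such a way that the following holds
([Ja, \S12], after tensoring with the sign).

\medskip\noindent
(2.4.1) $D_\nu$ is a composition factor of $S_\nu$. If it is one of $S_\kappa$, then $\kappa$ dominates $\nu$.
\medskip

Let $\mathbf a$ be the weakly increasing word having $|\lambda^{(i)}|$ letters $i$. Let $V(\Bla)$ be the
$\CH$-module induced from $\boxtimes_iS_{\lambda^{(i)}}$, on which $E_{a_1}\otimes\dots\otimes E_{a_n}$ acts as
$1$. If all the $\lambda^{(i)}$ are restricted, we call $\Bla$ restricted and define $D(\Bla)$ in the same way
from the $D_{\lambda^{(i)}}$. The $D(\Bla)$ are the simple $\CH$-modules.

For admissible $\Bm$, let $\wt\CP(\Bm)$ be the set of $\Bla$ with $|\lambda^{(i)}|=m_i$ for $i\le s$.
These sets partition $\CP_{n,r}$. Put $1_\Bm=1_{\Bc(\Bm)}$ and $\CH_\Bm=1_\Bm\CH1_\Bm=\End\CS_\Bm$.
Then $\CH$ is a product of matrix algebras over the $\CH_\Bm$. So an $\CH$-module $N$ is determined by the
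$\CH_\Bm$-modules $1_\Bm N$. The module $\rho_{\Bla}=1_\Bm V(\Bla)$ is nonzero exactly when $\Bla\in\wt\CP(\Bm)$.

Theorem 2.3 and the decomposition theorem give the following, also when $\operatorname{char}\Bk=2$.

\begin{stmt}{Corollary 2.5}
Let $\La=\Ql$. Then $V\mapsto\Hom_{W_{n,r}}(V,\CS)$ is a bijection from the irreducible representations of
$W_{n,r}$ to the isomorphism classes of simple summands of $\CS$.
\end{stmt}

\section{Determination of the correspondence}

\para{3.1.}
From now on $\La$ is a field, and $\operatorname{char}\Bk\ne2$ in case (I). Let $\Bm$ be admissible. Let
$P\subset H$ be the stabilizer of $(M_{p_i})_{i\le s}$. Its Levi subgroup is
$L=GL_{m_1}\times\dots\times GL_{m_s}\times L'$, where $L'=Sp_{2m_{r-1}}$ in case (I) and $L'=GL_{m_r}$ in case (II).
Let $\CN_L$ be the product of the nilpotent cones of the general linear factors and, in case (I), of the
exotic nilpotent cone of $L'$. Let $\pi_L:\wt\CN_L\to\CN_L$ be the product of the corresponding Springer maps,
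and put $\CS_L=(\pi_L)_!\La[\dim\CN_L]$. Theorem 2.3, applied to each factor at level $1$ or $2$, gives
$\End\CS_L\simeq\CH_\Bm$.

As in [S1, \S8], let $\CG_\Bm$ be the variety of $(x,\Bv,W_\bullet)$ with the following properties:
$(x,\Bv)\in\CN$; the flag $W_1\subset\dots\subset W_s$ is $x$-stable and $H$-conjugate to $(M_{p_i})_{i\le s}$;
$v_i\in W_i$ for $i\le s$; and $v_{r-1}\in W_s^\perp$ in case (I). The map $\wt\CN_\Bm\to\CN$ factors into proper maps
\[
\wt\CN_\Bm\xrightarrow{\ \varphi\ }\CG_\Bm\xrightarrow{\ \eta\ }\CN .
\]
Passing to the subquotients of $W_\bullet$ gives a smooth map $\sigma:[\CG_\Bm/H]\to[\CN_L/L]$ with connected fibres,
and $\varphi$ is the base change of $\pi_L$ along $\sigma$. Put
$\sigma^\dagger=\sigma^*[d_\Bm-\dim\CN_L]$. It is exact and fully faithful on equivariant perverse sheaves, and it
preserves intersection cohomology complexes ([BBD, 4.2.5, 4.2.6]). Put $I_\Bm=\eta_!\sigma^\dagger$. Then
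$I_\Bm(\CS_L)=\CS_\Bm$.

\para{3.2.}
We use the following known facts at level $\le2$; see [Lu], [BM] for $GL_m$, and [K1], [SS1] for the exotic
nilpotent cone (summarized in [S3, \S3, \S5]). Put $n(\nu)=\sum(j-1)\nu_j$ and
\[
b(\Bla)=\sum_in(\lambda^{(i)})+
\begin{cases}n(\lambda^{(r-1)})+n(\lambda^{(r)})+|\lambda^{(r)}|&\text{in case (I),}\\0&\text{in case (II).}\end{cases}
\]

\noindent
(3.2.1) The $L$-orbits $\CO_{\Bla}$ in $\CN_L$ are indexed by $\Bla\in\wt\CP(\Bm)$, and have connected stabilizers.
The orbit $\CO_{\Bla}$ has codimension $2b(\Bla)$, and the fibres of $\pi_L$ over it have dimension $b(\Bla)$.

\medskip\noindent
(3.2.2) Put $B_{\Bla}=\IC(\ol\CO_{\Bla},\La)[\dim\CO_{\Bla}]$. If $\La$ has characteristic zero, then
$\CS_L\simeq\bigoplus\rho_{\Bla}\otimes B_{\Bla}$.

\medskip
The action in (3.2.2) is ours. Indeed, in [BM] and [SS1] it is also obtained by restriction from $\CX$, and is
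defined over $\CX\reg$ by the covering $\psi$ and the splitting (2.1.1).

Let $\CG_{\Bla}=\sigma^{-1}(\CO_{\Bla})$. It is smooth and irreducible, of dimension $g_{\Bla}=d_\Bm-2b(\Bla)$.
Put $\ol X_{\Bla}=\eta(\ol\CG_{\Bla})$. This is the closure of the variety $X_{\Bla}$ of [S1]
(see 5.16 and 6.4 there). Put $A_{\Bla}=\IC(\ol X_{\Bla},\La)[\dim\ol X_{\Bla}]$.

\begin{stmt}{Theorem 3.3}
\begin{enumerate}
\item[(i)] The varieties $\ol X_{\Bla}$, $\Bla\in\CP_{n,r}$, are pairwise distinct, and
$\dim\ol X_{\Bla}=g_{\Bla}$. Every composition factor of $\CS$ is one of the $A_{\Bla}$.
\item[(ii)] As an $\CH$-module, $\Hom(A_{\Bla},\CS)$ is $D(\Bla)$ if $\Bla$ is restricted, and is $0$ otherwise.
\item[(iii)] If $\La$ has characteristic zero, then $\CS\simeq\bigoplus_{\Bla\in\CP_{n,r}}V(\Bla)\otimes A_{\Bla}$.
\end{enumerate}
\end{stmt}

The proof is given in 3.7. The first step transports the problem to $L$.

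\begin{stmt}{Proposition 3.4}
We have $I_\Bm(B_{\Bla})\simeq A_{\Bla}$ and $\dim\ol X_{\Bla}=g_{\Bla}$. The functor $I_\Bm$ is exact and fully
faithful on $L$-equivariant perverse sheaves. If $\Bm\ne\Bm'$, there is no nonzero morphism from a perverse sheaf
$I_\Bm\CF$ to a perverse sheaf $I_{\Bm'}\CF'$, for $\CF,\CF'$ perverse.
\end{stmt}

\begin{proof}
Put $Y=\CG_\Bm\times_\CN\CG_{\Bm'}$, and let $Y^\circ$ be the open subset where the two partial flags differ.
Its complement is the diagonal if $\Bm=\Bm'$, and is empty otherwise. By Lemma 1.5, the preimage of $Y^\circ$ in
$\wt\CN_\Bm\times_\CN\wt\CN_{\Bm'}$ is a union of pieces $Z_{w,0}$ with $\delta(w)>0$. The fibres of $\varphi$ over
$\CG_{\Bla}$ have dimension $b(\Bla)$. Hence
\begin{equation*}\tag{3.4.1}
2\dim\bigl(Y^\circ\cap(\CG_{\Bla}\times\CG_{\Bmu})\bigr)<g_{\Bla}+g_{\Bmu}
\qquad(\Bla\in\wt\CP(\Bm),\ \Bmu\in\wt\CP(\Bm')).
\end{equation*}

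Take $\Bm=\Bm'$. By (3.4.1), $\eta$ is injective on a dense open subset of $\CG_{\Bla}$. So
$\dim\ol X_{\Bla}=g_{\Bla}$, and $\ol\CG_{\Bla}\to\ol X_{\Bla}$ is a proper bijection over a dense open set.
There $I_\Bm B_{\Bla}$ is $\La[g_{\Bla}]$.

Let $Y_{\Bmu,f}$ be the set of $z$ with $\dim(\eta^{-1}(z)\cap\CG_{\Bmu})=f$. By (3.4.1),
\[
\dim Y_{\Bmu,f}+2f\le g_{\Bmu},\quad\text{strictly if }f>0.
\]
Suppose that $I_\Bm B_{\Bla}$ has a nonzero stalk in degree $i$ at $z$. Stratifying the fibre, we find
$\Bmu$, $f$, $j$ such that $z\in Y_{\Bmu,f}$, $i\le j+2f$, and $\sigma^\dagger B_{\Bla}$ has cohomology in degree $j$
on $\CG_{\Bmu}$. Here $j\le-g_{\Bmu}$, strictly if $\Bmu\ne\Bla$. Therefore $\dim Y_{\Bmu,f}<-i$, unless $\Bmu=\Bla$ and
$f=0$, in which case $i=-g_{\Bla}$. This is the strict support condition for an intersection cohomology complex.
Since $I_\Bm B_{\Bla}$ is self-dual, it is $A_{\Bla}$.

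By (3.2.1) the $B_{\Bla}$ are all the simple objects. It follows that $I_\Bm$ is exact and faithful.
Now let $A=\sigma^\dagger\CF$ and $A'=\sigma^\dagger\CF'$ be perverse on $\CG_\Bm$ and $\CG_{\Bm'}$, and let $\mathbb D$ be
Verdier duality. By the K\"unneth formula, $\Hom(\eta_!A,\eta_!A')$ is dual to $H^0_c(Y,A\boxtimes\mathbb DA')$.
On $\CG_{\Bla}\times\CG_{\Bmu}$, the complex $A\boxtimes\mathbb DA'$ lies in degrees $\le-g_{\Bla}-g_{\Bmu}$. So (3.4.1) gives
\[
H^i_c(Y^\circ,A\boxtimes\mathbb DA')=0\qquad(i\ge0).
\]
If $\Bm\ne\Bm'$, this is the last assertion. If $\Bm=\Bm'$, then $H^0_c(Y,A\boxtimes\mathbb DA')$ equals
$H^0_c(\CG_\Bm,A\otimes\mathbb DA')$, which is dual to $\Hom(A,A')=\Hom(\CF,\CF')$. Thus the injective map
$\Hom(\CF,\CF')\to\Hom(I_\Bm\CF,I_\Bm\CF')$ is bijective.
\end{proof}

\begin{stmt}{Lemma 3.5}
The isomorphism $I_\Bm(\CS_L)=\CS_\Bm$ is compatible with the actions of $\CH_\Bm$.
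\end{stmt}

\begin{proof}
Dropping the nilpotence of $x$ in 3.1 extends $I_\Bm$ to a functor $\wt I$ that commutes with restriction to the
nilpotent loci. Up to shift, it sends the analogue of $K_\Bm$ for $L$ to $K_\Bm$. So it suffices to compare two
actions on $K_\Bm$. Since (2.3.2) is injective, we may do this over $\CX\reg$.

In terms of (2.3.1), the map $\varphi$ divides by $\prod S_{m_i}$ and, in case (I), forgets the lines in the $V^{(j)}$
with $j>p_s$. Hence $\wt I$ carries each permutation of the factors to the same permutation. In case (I) it also
carries the two projections given by (2.1.1) in the $j$-th factor, for $j>p_s$, to $E_{r-1}$ and $E_r$ in that factor.
These elements generate $\CH_\Bm$.
\end{proof}

\begin{stmt}{Proposition 3.6}
For $\Bla\in\wt\CP(\Bm)$, the $\CH_\Bm$-module $\Hom(B_{\Bla},\CS_L)$ is $1_\Bm D(\Bla)$ if $\Bla$ is restricted,
and is $0$ otherwise.
\end{stmt}

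\begin{proof}
By (3.2.2) we may assume that $\La=\mathbb F$. Write $\wt\CN_L=L\times^{B\cap L}E$. Then $E$ is a vector space of
dimension $\frac12\dim\CN_L$. It is the attracting set in $\CN_L$ of a strictly dominant cocharacter, whose only
fixed point is $0$. The repelling set $E^-$ is an $L$-conjugate of $E$. By (3.2.1), we have
$\dim(E\cap\CO)\le\frac12\dim\CO$ for every orbit $\CO$.

Let $\CF$ be an equivariant perverse sheaf. The last inequality shows that $R\Gamma_c(E,\CF)$ and
$R\Gamma_c(E^-,\mathbb D\CF)$ vanish in positive degrees. By Braden's theorem [Br, Theorem 1], these two complexes are
dual to each other. So $R\Gamma_c(E,\CF)$ is concentrated in degree $0$. By adjunction,
\[
\Phi(\CF):=\Hom(\CF,\CS_L)=H_c^0(E,\CF)^*,
\]
and this is an exact functor. Thus $\CS_L$ is an injective object, with endomorphism algebra $\CH_\Bm$.
It follows that each $\Phi(B_{\Bka})$ is simple or zero, and that each simple $\CH_\Bm$-module occurs for exactly one $\Bka$.

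Let $\CF_{\Bmu}=\IC(\ol\CO_{\Bmu},\mathbb O)[\dim\CO_{\Bmu}]$. Its reduction $\mathbb F\otimes^L\CF_{\Bmu}$ is perverse
(see [Ju]). It has $B_{\Bmu}$ as a composition factor, and its other factors are supported on $\ol\CO_{\Bmu}\setminus\CO_{\Bmu}$.
By the above, $R\Gamma_c(E,\CF_{\Bmu})$ is a free $\mathbb O$-module in degree $0$. Its dual is an $\CH_\Bm$-stable lattice in
$\rho_{\Bmu}$, by (3.2.2), and reduces to $\Phi(\mathbb F\otimes^L\CF_{\Bmu})$. So the latter has the composition factors of
$1_\Bm V(\Bmu)$.

Now let $\Bla$ be restricted, and write $1_\Bm D(\Bla)=\Phi(B_{\Bka})$. Taking $\Bmu=\Bka$, we see that $D(\Bla)$ occurs in
$V(\Bka)$. By (2.4.1), $\kappa^{(i)}$ has the same size as $\lambda^{(i)}$ and dominates it, for each $i$. Hence
$b(\Bka)\le b(\Bla)$, with equality only if $\Bka=\Bla$. Taking $\Bmu=\Bla$, we see that $B_{\Bka}$ occurs in
$\mathbb F\otimes^L\CF_{\Bla}$. Hence $\CO_{\Bka}\subset\ol\CO_{\Bla}$, and $b(\Bka)\ge b(\Bla)$. Therefore $\Bka=\Bla$.
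This accounts for all the simple modules, so $\Phi(B_{\Bla})=0$ for the remaining $\Bla$.
\end{proof}

\para{3.7.}
We prove Theorem 3.3. By Proposition 3.4 the $A_{\Bla}$ are pairwise non-isomorphic, and the composition factors of
$\CS_\Bm=I_\Bm(\CS_L)$ are among them. This gives (i). By Proposition 3.4 and Lemma 3.5,
\[
1_\Bm\Hom(A_{\Bla},\CS)=\Hom(A_{\Bla},\CS_\Bm)
\]
is $\Hom(B_{\Bla},\CS_L)$ if $\Bla\in\wt\CP(\Bm)$, and is $0$ otherwise. So (ii) follows from Proposition 3.6 and 2.4.
In characteristic zero $\CS$ is semisimple, by (3.2.2) and Proposition 3.4, and (iii) follows. \qed

\begin{stmt}{Corollary 3.8}
Let $\La=\Ql$.
\begin{enumerate}
\item[(i)] For general $z\in\ol X_{\Bla}$, we have an isomorphism of $W_{n,r}$-modules
\[
\bigoplus_{\Bc\in[1,s+1]^n}H^{d_{\Bm(\Bc)}-g_{\Bla}}(\CB_z^{(\Bm(\Bc))})\simeq V(\Bla).
\]
\item[(ii)] In case (I), for every $\Bm$, admissible or not,
\[
\CS_\Bm\simeq H^\bullet((\mathbf P^1)^{m_r})[m_r]\otimes\bigoplus_{\Bla}A_{\Bla}^{\oplus N_{\Bla}},\qquad
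N_{\Bla}=\binom{m_{r-1}}{|\lambda^{(r-1)}|}\prod_{i=1}^r\dim S_{\lambda^{(i)}},
\]
where $\Bla$ runs over the $r$-partitions of $n$ with $|\lambda^{(i)}|=m_i$ for $i\le r-2$.
\item[(iii)] In both cases and for every $\Bm$, $K_\Bm|_\CN$ is a sum of even shifts of the complexes $\IC(\ol X_{\Bla},\Ql)$.
\end{enumerate}
\end{stmt}

\begin{proof}
For (i), take the stalk at $z$ in degree $-g_{\Bla}$ in Theorem 3.3 (iii). The $A_{\Bmu}$ with $\Bmu\ne\Bla$ contribute
nothing, by the strict support condition and Theorem 3.3 (i).

The isomorphisms (2.1.1) and their inverses are given by homogeneous elements of $\wh R$. By Theorem 2.3, their tensor
products decompose $\CS_\Bm$. We obtain $H^\bullet((\mathbf P^1)^{m_r})[m_r]$ tensored with the sum of the summands
$(E_{a_1}\otimes\dots\otimes E_{a_n})\CS$. Here $\mathbf a$ runs over the words obtained from $\Bc(\Bm)$ by changing some of the
letters $r-1$ to $r$. Such an idempotent has rank $\prod_i\dim S_{\lambda^{(i)}}$ on $V(\Bla)$ if $\mathbf a$ has
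$|\lambda^{(i)}|$ letters $i$ for each $i$, and rank $0$ otherwise. This proves (ii).

In (ii) we have $g_{\Bla}=d_\Bm+m_r-2b(\Bla)$, and in case (II) we have $g_{\Bla}=d_\Bm-2b(\Bla)$. This gives (iii).
\end{proof}

\section{Odd cohomology of Springer fibres}

In this section $\La=\Ql$. By Corollary 3.8 (iii), odd cohomology in a fibre $\CB_z^{(\Bm)}$, with $z\in\CN$, produces odd
cohomology in the stalk at $z$ of some $\IC(\ol X_{\Bla},\Ql)$.

\begin{stmt}{Theorem 4.1}
Let $r\ge4$ and $n=198$.
\begin{enumerate}
\item[(i)] In both cases, some $\IC(\ol X_{\Bla},\Ql)$ has a nonzero stalk in odd degree.
\item[(ii)] In case (II), and in case (I) if $r\ge22$, this happens at every point of a dense open subset of some $\ol X_{\Bmu}$.
\item[(iii)] In the situation of {\rm(ii)}, let $\Bk=\bar{\mathbf F}_q$. For general $z\in\ol X_{\Bmu}$, defined over
$\mathbf F_{q_0}$, there is an admissible $\Bm$ such that $|\CB_z^{(\Bm)}(\mathbf F_{q_0^a})|$ is not a polynomial in $q_0^a$.
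\end{enumerate}
\end{stmt}

\para{4.2.}
Until 4.7 we are in case (II) with $r=4$. Let $U_1,\dots,U_{11}$ be vector spaces, of dimension $1$ for $j=2,4,8,10$ and
of dimension $2$ otherwise. Put
\[
V=\bigoplus_{i\in\mathbf Z}V_i,\qquad V_i=\bigoplus_{j>|i|}U_j .
\]
Let $x:V_i\to V_{i+1}$ be the identity on each $U_j$ occurring in both spaces, and zero on the others.
Then $x$ has $\dim U_j$ Jordan blocks of size $2j-1$. There are $18$ blocks in all, and $\dim V=198$.
Let $\alpha$ and $\beta$ be the Jordan types of $x$ on $V_{\ge0}$ and on $V/V_{\ge0}$. Then $x$ has type $\alpha+\beta$.
Put $\Bmu=(\alpha,\emptyset,\emptyset,\beta)$. We consider the points $z=(x,\Bv)$ with $\Bv\in V_0^3$ general.

\begin{stmt}{Lemma 4.3}
\begin{enumerate}
\item[(i)] For $i>0$, every element of $V_i^3$ is $g\Bv$ for some $g\in\End V$ of degree $i$ commuting with $x$.
\item[(ii)] The $H$-conjugates of these points $z$ contain a dense open subset of $\ol X_{\Bmu}$.
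\end{enumerate}
\end{stmt}

\begin{proof}
Let $j>i$. Any linear map from $U_{j-1}\oplus U_j\subset V_0$ to $U_j\subset V_i$ extends to an endomorphism of degree $i$
that commutes with $x$ and kills the other Jordan blocks. Since $\dim(U_{j-1}\oplus U_j)\ge3$, the components of
$v_1,v_2,v_3$ in this space are linearly independent. This proves (i).

Applying automorphisms $1-g$ in increasing degree $i$, we see that a general point of $\{x\}\times V_{\ge0}^3$ is conjugate
to its component of degree $0$. The set $H\cdot(\{x\}\times V_{\ge0}^3)$ lies in $\ol X_{\Bmu}$. Its dimension is at least
$n^2-n-2n(\alpha+\beta)+3|\alpha|=g_{\Bmu}$. This proves (ii).
\end{proof}

\para{4.4.}
Put $D=V_0^*=\bigoplus U_j^*$. Evaluation at $\Bv$ is a general linear map $\phi:D\to\Bk^3$. It identifies
$\mathbf P(U_j^*)$ with a subspace $\Gamma_j\subset\mathbf P^2$, which is a point for $j=2,4,8,10$ and a line otherwise.
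Let $Y\subset\prod\Gamma_j$ be the variety of $(y_j)$ such that the points are collinear for each of the six triples of indices
\begin{equation*}\tag{4.4.1}
\{1,2,3\},\quad\{3,4,5\},\quad\{1,5,6\},\quad\{6,7,11\},\quad\{7,8,9\},\quad\{9,10,11\}.
\end{equation*}

\begin{stmt}{Lemma 4.5}
$Y$ is a smooth projective curve of genus one. At a general point of $Y$, each triple in {\rm(4.4.1)} consists of three
distinct points.
\end{stmt}

\begin{proof}
The first two conditions say that $y_3$ is the projection of $y_1$ from $\Gamma_2$, and $y_5$ is the projection of $y_3$ from
$\Gamma_4$. So $y_5=\tau(y_1)$ for an isomorphism $\tau:\Gamma_1\to\Gamma_5$. For general data, $\tau$ does not fix the point
$\Gamma_1\cap\Gamma_5$. By Steiner's theorem, the lines joining $y_1$ to $\tau(y_1)$ then form a smooth conic in the dual plane.
Intersecting them with $\Gamma_6$ is the projection of this conic from a general point. Hence the third condition reads
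$y_6=f(y_1)$, where $f:\Gamma_1\to\Gamma_6$ is separable of degree $2$. In the same way the last three conditions determine
$y_9$, $y_7$ and $y_6=f'(y_{11})$ from $y_{11}$.

Thus $Y$ is the curve $f(y_1)=f'(y_{11})$, of bidegree $(2,2)$ in $\Gamma_1\times\Gamma_{11}$. Moving
$\Gamma_7,\dots,\Gamma_{11}$ by a projective transformation that preserves $\Gamma_6$ composes $f'$ with an arbitrary automorphism
of $\Gamma_6$. So for general data the branch loci of $f$ and $f'$ are disjoint. Then $Y$ is smooth, hence connected of genus one.
The last assertion holds because $y_j$ is non-constant on $Y$ whenever $\Gamma_j$ is a line, and any two of the $\Gamma_j$ have at
most one common point.
\end{proof}

\begin{stmt}{Proposition 4.6}
There is an $\Bm=(p,0,0,n-p)$ such that $\CB_z^{(\Bm)}$ has nonzero odd cohomology.
\end{stmt}

\begin{proof}
Put $D_{\le i}=\bigoplus_{j\le i}U_j^*$ and $D_{>i}=\bigoplus_{j>i}U_j^*$. For $i>0$, regard $V_{-i}$ as a subspace of $V_0$
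through $x^i$. Let $V'\subset V$ be a graded $x$-stable subspace, and put $C'=(V_0')^\perp\subset D$. Since
$x^iV_0'\subset V_i'$ and $V'_{-i}\subset V'_0\cap V_{-i}$, we have
\begin{equation*}\tag{4.6.1}
\dim(C'\cap D_{>i})\ge\dim V_i/V_i',\qquad \dim(C'\cap D_{\le i})\ge\dim C'-\dim V_{-i}/V'_{-i}.
\end{equation*}
For $C\subset D$, define a graded $x$-stable subspace $V\langle C\rangle$ by
$V\langle C\rangle_i=x^iC^\perp$ and $V\langle C\rangle_{-i}=C^\perp\cap V_{-i}$ for $i\ge0$. For it, both inequalities are
equalities. We deduce the following.

\medskip\noindent
(4.6.2) If $V'$ has the same graded dimension as $V\langle C\rangle$, then $\dim C'=\dim C$, and $C'$ meets each $D_{\le i}$ and each
$D_{>i}$ in at least the same dimension as $C$ does.

\medskip
Take a general $y\in Y$, and let $\ell_j\subset U_j^*$ be the line corresponding to $y_j$. Each triple $\Delta$ in (4.4.1) gives a relation
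$\xi_\Delta\in\ker\phi\cap\bigoplus_{j\in\Delta}\ell_j$ with three nonzero components. Define $C_1\subset C_2\subset C_3\subset C_4$ by
\begin{align*}
C_1&=\langle\xi_{1,2,3},\ \xi_{3,4,5},\ \xi_{7,8,9},\ \xi_{9,10,11}\rangle,&
C_2&=C_1+\langle\xi_{1,5,6},\ \xi_{6,7,11}\rangle,\\
C_3&=\ell_1\oplus Q\oplus\ell_5\oplus\ell_6\oplus\ell_7\oplus Q^*\oplus\ell_{11},&
C_4&=\ell_1\oplus\dots\oplus\ell_{11}.
\end{align*}
Here $Q$ and $Q^*$ denote the projections of $C_1$ to the coordinates $\{2,3,4\}$ and $\{8,9,10\}$. They have dimension $2$, and $\dim C_1=4$.
There are finitely many possibilities for the graded dimensions of the four spaces $V\langle C_a\rangle$. Fix one that occurs for
infinitely many $y$, and put $p=\dim V\langle C_2\rangle$.

The grading defines an action of $\mathbf G_m$ on $V$ that scales $x$ and fixes $\Bv$. So $\mathbf G_m$ acts on $\CB_z^{(\Bm)}$, and its fixed
points are the graded flags. Let $Z$ be the set of graded flags in $\CB_z^{(\Bm)}$ having, for each $a$, a member $V^a$ of the same graded
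dimension as $V\langle C_a\rangle$. Then $Z$ is open and closed in the fixed locus. For such a flag put $C'_a=(V^a_0)^\perp$.
Then $C'_1\subset\dots\subset C'_4$. Also $\phi(C_2')=0$, since $v_1,v_2,v_3\in V^2$. We now apply (4.6.2).

If $C$ is the sum of its intersections with $D_{\le i}$ and $D_{>i}$, then so is $C'$, with the same dimensions.
Hence $C'_4=\bigoplus\ell'_j$ for lines $\ell'_j\subset U^*_j$. Likewise the projections of $C_3'$ to the coordinates $\{2,3,4\}$ and
$\{8,9,10\}$ have dimension $2$.

The space $C'_1$ has dimension $4$, and it meets $D_{\le3}$ and $D_{>8}$ nontrivially. It meets $D_{\le5}$ and $D_{>2}$ in dimensions at least
$2$ and $3$, so it meets their intersection nontrivially. The same holds for $D_{\le9}$ and $D_{>6}$, with dimensions at least $3$ and $2$.
Thus $C'_1$ contains nonzero relations supported on $\{1,2,3\}$, $\{3,4,5\}$, $\{7,8,9\}$ and $\{9,10,11\}$.

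Next, $\dim(C'_2\cap D_{\le6})\ge3$, while the projection of this space to $\{2,3,4\}$ has dimension at most $2$. So it contains a nonzero
relation supported on $\{1,5,6\}$. In the same way $C_2'\cap D_{>5}$ contains one supported on $\{6,7,11\}$.

Therefore $(\ell'_j)\in Y$, and we have a morphism $Z\to Y$. For infinitely many $y$, the chain
$V\langle C_4\rangle\subset\dots\subset V\langle C_1\rangle$ refines to a graded $x$-stable flag, which is a point of $Z$ over $y$.
As $Z$ is projective, it contains a complete curve that maps onto $Y$. Pulling back to the normalization of this curve shows that
$H^1(Y)\to H^1(Z)$ is injective. Finally, the localization theorem gives, for any projective $\mathbf G_m$-variety $X$,
\begin{equation*}\tag{4.6.3}
\dim H^{\rm odd}(X)\ge\dim H^{\rm odd}(X^{\mathbf G_m}).
\end{equation*}
The proposition follows.
\end{proof}

\begin{stmt}{Lemma 4.7}
If $\Bk=\bar{\mathbf F}_q$, then $H^i(\CB_z^{(\Bm)})$ is pure of weight $i$ for all $\Bm$, $i$ and general $\Bv\in V_0^3$.
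\end{stmt}

\begin{proof}
The centralizer of $x$ in $\End V$ lies in degrees $\ge0$. By duality for the trace form, $[\End V,x]$ has a graded complement
$\mathfrak s$ lying in degrees $\le0$. Put $\Sigma=(x+\mathfrak s)\times V_{\le0}^3$. The inverse of the grading action, combined with
scaling on $\Fp$, contracts $\Sigma$ onto $\Sigma_0=\{x\}\times V_0^3$.

By Lemma 4.3 (i), the map $H\times\Sigma\to\CX$ is smooth at $(1,z)$ for $z$ in a dense open subset $\Sigma_0'$ of $\Sigma_0$.
It is then smooth along the open set $\Sigma'$ of points contracting to $\Sigma_0'$. Hence $K_\Bm|_\CN$, extended by zero, restricts to a pure
complex of weight $0$ on $\Sigma'$. The restriction of this complex to $\Sigma'_0$ is a hyperbolic localization, so it is again pure
([Br, Theorem 8]). It is pointwise pure on the dense open set where its cohomology sheaves are lisse.
\end{proof}

\para{4.8.}
We prove Theorem 4.1. In case (II) with $r=4$, Lemma 4.3 and Proposition 4.6 give an odd stalk at every general point of $\ol X_{\Bmu}$.
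There are finitely many $\Bla$ and finitely many degrees, and the cohomology sheaves are constructible. So one $\Bla$ works on a dense open
subset, which proves (i) and (ii). By Lemma 4.7, the Frobenius eigenvalues on the odd cohomology have odd weight and cannot cancel in the
trace formula. This proves (iii).

In either case we can pass from level $r$ to level $r+1$ by inserting a zero vector before $v_1$, a zero before $m_1$, and an empty partition
before $\mu^{(1)}$. This changes neither the fibres nor $\ol X_{\Bmu}$. So case (II) is complete, and in case (I) it remains to treat
(i) for $r=4$, and (ii), (iii) for $r=22$.

For $r=4$, consider the symplectic space $V\oplus V^*$, with the operator $x\oplus x^*$ and the vectors $v_1,v_2,v_3\in V$.
Let $\mathbf G_m$ act with weight $1$ on $V$ and weight $-1$ on $V^*$. It acts on the exotic fibre for the $\Bm$ of Proposition 4.6.
The flags with $F_n=V$ form an open and closed part of the fixed locus, and this part is the enhanced fibre $\CB_z^{(\Bm)}$.
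Now (i) follows from (4.6.3) and Corollary 3.8 (iii).

For $r=22$, take $\Bmu=(\alpha,\emptyset,\emptyset,\beta,\emptyset,\dots,\emptyset)$. At a general point of $\CG_{\Bmu}$, the space $W_4$ is
Lagrangian, and $(x|_{W_4},v_1,v_2,v_3)$ is a general point of the enhanced variety of Lemma 4.3. The $18$ vectors $v_4,\dots,v_{21}$ are
general in $W_4$. They generate $W_4$ under $x$, since $x|_{W_4}$ has $18$ Jordan blocks. Hence, for $\Bm=(p,0,0,n-p,0,\dots,0)$, every flag
in the exotic fibre has $F_n=W_4$. So this fibre is the enhanced fibre of Proposition 4.6, and (ii) and (iii) follow as before. \qed

\end{document}
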